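\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\l}{\lambda}
\renewcommand{\a}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\acs}{\mathfrak a_{\mathbb C}^*}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\WT}{W_\Theta}
\newcommand{\rt}{\langle\Theta\rangle}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\sA}{\mathsf A}
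\newcommand{\sB}{\mathsf B}
\DeclareMathOperator{\PW}{PW}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A Paley--Wiener theorem for the $\Theta$-spherical transform:\\ arbitrary multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the image of the compactly supported smooth functions under the $\Theta$-spherical transform for every root system, every nonnegative multiplicity function and every set $\Theta$ of simple roots. It is described by a growth condition and one residue relation on each singular hyperplane. The even multiplicity theorem of \'Olafsson and Pasquale uses a single averaged relation instead. We show that this description is false in general, find exactly when it holds for even multiplicities, and prove that under the same condition it holds for all multiplicities.
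\end{abstract}
\maketitle

\section{Introduction}

Fix a Euclidean space $\fa$. A compact convex set $C\subset\fa$ has the support function $q_C(\eta)=\max_{X\in C}\eta(X)$. It determines the space $\PW(C)$ of entire functions $u$ on $\acs$ such that $(1+|\l|)^Ne^{-q_C(\Re\l)}u(\l)$ is bounded for every $N$. By the theorem of Paley and Wiener \cite[Theorem 7.3.1]{Ho}, the transform $\widehat v(\l)=\int_\fa v(X)e^{\l(X)}dX$ identifies $\PW(C)$ with the space $C_c^\infty(C)$ of smooth functions supported in $C$. This paper proves the corresponding result for the $\Theta$-spherical transform of Pasquale \cite{P2}, with no restriction on the data.

Let $\Sigma$ be a root system spanning $\fa^*$, possibly reducible or nonreduced. Write $W$ for its Weyl group, $\Sigma^+$ and $\Pi$ for the positive and simple roots, $\Sigma_0$ for the indivisible roots, and $\fa^+$ for the open positive chamber. Let $m:\Sigma\to[0,\infty)$ be $W$-invariant, with $m_\a=0$ for $\a\notin\Sigma$. Put
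\[
\l_\a=\frac{\inner\l\a}{\inner\a\a},\qquad r_\a\l=\l-2\l_\a\a,\qquad \cH_{\a,t}=\{\l\in\acs:\l_\a=t\},
\]
\[
\Delta=\prod_{\a\in\Sigma^+}|e^\a-e^{-\a}|^{m_\a},\qquad
c(\l)=\prod_{\a\in\Sigma^+}\frac{\Gamma(\l_\a+m_{\a/2}/4)}{\Gamma(\l_\a+m_{\a/2}/4+m_\a/2)} .
\]
A subset $\Theta\subset\Pi$ generates a subsystem $\rt$ with Weyl group $\WT$. Let $c_\Theta$ be the part of the product $c$ indexed by $\Sigma^+\cap\rt$, and set
\[
c^\Theta=c/c_\Theta,\qquad R_\Theta=\Sigma_0^+\setminus\rt,\qquad
\fa_\Theta=\{X\in\fa:\a(X)>0\text{ for all }\a\in R_\Theta\}.
\]
With $\Phi_\l$ the Harish-Chandra series, define for $f\in C_c^\infty(\fa_\Theta)^{\WT}$
\[
E_\Theta(\l,X)=\sum_{w\in\WT}c_\Theta(w\l)\Phi_{w\l}(X),\qquad
\cL_\Theta f(\l)=\int_{\fa^+}f(X)E_\Theta(\l,X)\Delta(X)\,dX .
\]
The $\Theta$-spherical transform of \cite{P2,OP} is $c^-_\Theta\cL_\Theta f$, where $c_\Theta^-$ is a fixed nonzero meromorphic function. It is therefore enough to study $\cL_\Theta$. Up to normalization, it includes the following transforms.
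\begin{enumerate}
\item[(a)] For $\Theta=\Pi$, the transform of Opdam \cite{Op}, and so that of Harish-Chandra.
\item[(b)] For $\Theta=\emptyset$, integration against the Harish-Chandra series.
\item[(c)] For the data of a non-compactly causal symmetric space, with $\Theta$ the compact simple roots, the spherical Laplace transform of \cite{FHO}; see \cite[\S3]{OP}.
\end{enumerate}

For $\a\in\Sigma_0^+$ let $N_\a$ be the set of integers $n\ge1$ such that $c$ has a pole along $\cH_{\a,-n}$. We call $\a$ \emph{singular} if $N_\a\ne\emptyset$. This happens unless $(m_\a,m_{2\a})$ is $(0,0)$, $(2,0)$ or $(0,2)$. Put
\[
\omega(\l)=\prod_{\a\in R_\Theta}\min\{1,\dist(\l_\a,N_\a)\}\qquad(\dist(\cdot,\emptyset)=\infty).
\]

\begin{Def}\label{def:pw}
Let $C\subset\fa_\Theta$ be compact, convex and $\WT$-invariant. The space $\PW_\Theta(m;C)$ consists of the $\WT$-invariant meromorphic functions $h$ on $\acs$ with these two properties.
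\begin{enumerate}
\item[1.] The poles of $h$ are simple and lie along hyperplanes $\cH_{\a,n}$ with $\a\in R_\Theta$, $n\in N_\a$. For every $N$ there is a constant $C_N$ with
\[
\omega(\l)\,|h(\l)|\le C_N(1+|\l|)^{-N}e^{q_C(\Re\l)} .
\]
\item[2.] For $\a\in R_\Theta$ and $n\in N_\a$, the function $(c^\Theta h)(\l)+(c^\Theta h)(r_\a\l)$ has no pole along $\cH_{\a,n}$.
\end{enumerate}
\end{Def}

\begin{Thm}[Paley--Wiener theorem]\label{thm:pw}
For all $\Sigma$, $m\ge0$, $\Theta$ and $C$ as above, $\cL_\Theta$ is a bijection of $C_c^\infty(C)^{\WT}$ onto $\PW_\Theta(m;C)$.
\end{Thm}

The closest earlier result is that of \'Olafsson and Pasquale \cite[Theorem 1.3]{OP}; see also the survey \cite{OP2}. They assume that $\Sigma$ is reduced, that all $m_\a$ are even integers, and that $(m,\Theta)$ satisfies a further Condition A, recalled in Remark \ref{rem:AB}. In place of Condition 2 they use
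\begin{enumerate}
\item[$2'$.] The function $\Av h(\l)=\sum_{w\in\WT\backslash W}(c^\Theta h)(w\l)$ is entire.
\end{enumerate}
Let $\PW^{\rm av}_\Theta(m;C)$ be the space defined by Conditions 1 and $2'$. For reduced $\Sigma$ and even $m$ we have $N_\a=\{1,\dots,m_\a/2-1\}$ and $c^-_\Theta=\pm c^\Theta$, and the polynomial $e_\Theta^-$ of \cite{OP} satisfies $e_\Theta^-c^\Theta=\prod_{\a\in R_\Theta}\prod_{n\in N_\a}(\l_\a-n)$. Hence their Paley--Wiener space is exactly $c_\Theta^-\PW_\Theta^{\rm av}(m;C)$. Our second theorem decides what can replace Condition A.

\medskip\noindent{\bf Condition B.} \emph{$\inner\a\beta\ge0$ for all $\a,\beta\in R_\Theta$ with $\a$ singular.}

\begin{Thm}\label{thm:av}
\begin{enumerate}
\item[(a)] If Condition B holds, then $\PW_\Theta^{\rm av}(m;C)=\PW_\Theta(m;C)$ for every $C$. Here $\Sigma$ and $m\ge0$ are arbitrary.
\item[(b)] If $\Sigma$ is reduced, $m$ is even and Condition B fails, then for some $C$ the image of $\cL_\Theta$ on $C_c^\infty(C)^{\WT}$ is a proper subspace of $\PW_\Theta^{\rm av}(m;C)$.
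\end{enumerate}
\end{Thm}

Thus the conclusion of \cite[Theorem 1.3]{OP} holds for all $C$ if and only if Condition B does. It fails already for $\Sigma=A_2$, $m=4$, $\Theta=\emptyset$. On the other hand, every non-compactly causal space satisfies Condition B, so both descriptions apply to its spherical Laplace transform. We do not decide whether (b) extends to other multiplicities; Theorem \ref{thm:pw} does not depend on this.

Paley--Wiener theorems for the spherical Laplace transform were previously obtained in rank one by Andersen and \'Olafsson \cite{AO}, and for even multiplicities by Andersen, \'Olafsson and Schlichtkrull \cite{AOS} and in \cite{OP}. The case $\Theta=\Pi$ of Theorem \ref{thm:pw} is due to Opdam \cite{Op}, and we use it. Honda, Oda and Shimeno \cite{HOS} extend that case in type $BC$ to some negative multiplicities.

The proof in \cite{OP} rests on shift operators, which link only even multiplicities to the Euclidean case. We use difference operators in the variable $\l$ instead. We construct mutually inverse infinite series $\sA$, $\sB$ of such operators, with $\sA$ carrying the Opdam transform of the subsystem $\rt$ to $\cL_\Theta$. All their shifts lie in the cone dual to $\fa_\Theta$, so both preserve exponential type. Condition 2 is precisely what cancels the poles of $\sB h$. Convergence comes from an estimate for the Harish-Chandra coefficients that is uniform in all directions of $\acs$. It is proved in Appendix \ref{app}.

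\section{Preliminaries}

Put $Q=2\Z\Pi$, $\Lambda=2\N_0\Pi$ and $\rho=\frac12\sum_{\a\in\Sigma^+}m_\a\a$. Then $\mu_\a\in\Z$ for $\mu\in Q$ and $\a\in\Sigma$. A point is \emph{very generic} if it avoids a suitable countable union of proper affine subspaces. We use freely that the coefficients of an absolutely convergent series $\sum_{i=1}^s\sum_{\mu\in\Lambda}x_{i,\mu}e^{\l_i-\mu}$ on $\fa^+$, after equal exponents are collected, are determined by its sum.

The Cherednik operators
\[
T_H=\partial_H-\rho(H)+\sum_{\a\in\Sigma^+}m_\a\a(H)\frac{1-r_\a}{1-e^{-2\a}}\qquad(H\in\fa)
\]
commute, so they define $T(p)$ for each polynomial $p$ on $\acs$. For simple $\a$, the operator $r_\a T_H-T_{r_\a H}r_\a$ is a scalar. If $p$ is $W$-invariant, then $T(p)$ commutes with $W$ and acts on invariant functions as a differential operator. Let $L$ be this operator for $p_L(\l)=\inner\l\l$. It is symmetric with respect to $\Delta\,dX$, and on $\fa^+$
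\begin{equation}\label{eq:schr}
\Delta^{1/2}L\Delta^{-1/2}=L_\fa-V,\qquad
V=\sum_{\a\in\Sigma^+}\frac{m_\a(m_\a+2m_{2\a}-2)\inner\a\a}{(e^\a-e^{-\a})^2},
\end{equation}
where $L_\fa$ is the Euclidean Laplacian. For these facts and the next theorem see \cite[Part I]{HS} and \cite{Op}. Parts (a) and (b) are summarized in \cite[\S1]{NPP} and \cite[\S3]{OP}; for (c) see \cite[Theorems 8.6 and 9.13]{Op}.

\begin{Thm}[Heckman, Opdam]\label{thm:HO}
\begin{enumerate}
\item[(a)] For very generic $\l$ there is a unique formal series $\Phi_\l=\sum_{\mu\in\Lambda}\Gamma_\mu(\l)e^{\l-\rho-\mu}$ with $\Gamma_0=1$ and $L\Phi_\l=p_L(\l)\Phi_\l$. The $\Gamma_\mu$ are rational, with at most simple poles along the $\cH_{\a,n}$, $\a\in\Sigma_0^+$, $n\ge1$. Off these hyperplanes $\Phi_\l$ converges absolutely on $\fa^+$, and its $W$-invariant extension solves
\begin{equation}\label{eq:hyp}
T(p)\phi=p(\l)\phi\quad\text{for all $W$-invariant $p$}.
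\end{equation}
\item[(b)] The sum $\varphi_\l=\sum_{w\in W}c(w\l)\Phi_{w\l}$ extends analytically to $\acs\times\fa$ and is entire in $\l$. It spans the $W$-invariant analytic solutions of \eqref{eq:hyp} on $\fa$, and $\varphi_\l(0)$ is a nonzero constant. Moreover $|\varphi_\l(X)|\lesssim e^{\max_w\Re w\l(X)}$, and each $X$-derivative grows at most polynomially in $\l\in i\fa^*$, locally uniformly in $X$.
\item[(c)] For $C=\conv(WX)$, the map $f\mapsto\int_{\fa^+}f\varphi_\l\Delta\,dX$ is a bijection of $C_c^\infty(C)^W$ onto $\PW(C)^W$. Up to constant factors, it is isometric from $L^2(\Delta\,dX)$ to $L^2(i\fa^*,|c|^{-2}d\l)$, and its inverse is $u\mapsto\int_{i\fa^*}u(\l)\varphi_{-\l}|c(\l)|^{-2}d\l$.
\end{enumerate}
\end{Thm}

By the duplication formula, the factors of $c$ belonging to $\a\in\Sigma_0^+$ and $2\a$ combine to a constant multiple of
\[
\frac{2^{-\l_\a}\Gamma(\l_\a)}{\Gamma(\frac12\l_\a+\frac14m_\a+\frac12)\,\Gamma(\frac12\l_\a+\frac14m_\a+\frac12m_{2\a})}.
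\]
This is finite and nonzero for $\Re\l_\a>0$, and has at most simple poles at $0,-1,-2,\dots$. Its reciprocal grows at most polynomially on the imaginary axis. Also $c(\l)c(-\l)$ is $W$-invariant and $c^\Theta$ is $\WT$-invariant. We mostly work with
\[
\psi_\l=\Delta^{1/2}\Phi_\l=\sum_{\mu\in\Lambda}\gamma_\mu(\l)e^{\l-\mu},\qquad \gamma_\mu=0\ \text{ for }\mu\in Q\setminus\Lambda .
\]

A prime marks the objects attached to the root system $\rt$ in $\fa^*$: thus $T'$, $L'$, $\Delta'$, $V'$, $\Phi'_\l$, $\psi'_\l$, $\gamma'_\mu$ and $\varphi'_\l=\sum_{w\in\WT}c_\Theta(w\l)\Phi'_{w\l}$. Split $\fa=\fa_1\oplus\fa_2$ orthogonally, with $\fa_2=\bigcap_{\a\in\Theta}\ker\a$. Then $\Phi'_\l$ and $\varphi'_\l$ are products of the functions of Theorem \ref{thm:HO} on $\fa_1$ with the exponential $e^\l$ on $\fa_2$. Put
\[
\cF'f(\l)=|\WT|^{-1}\int_\fa f\varphi'_\l\Delta'\,dX .
\]
The following consequence of Theorem \ref{thm:HO} is essentially \cite[Corollary 10.2]{OP}.

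\begin{Prop}\label{prop:levi}
For every compact convex $\WT$-invariant $C\subset\fa$, the map $\cF'$ is a bijection of $C_c^\infty(C)^{\WT}$ onto $\PW(C)^{\WT}$. It is a multiple of an isometry from $L^2(\Delta'dX)$ to $L^2(i\fa^*,|c_\Theta|^{-2}d\l)$.
\end{Prop}

\begin{proof}
The isometry, hence injectivity, follows from the Plancherel formulas on $\fa_1$ and $\fa_2$. For $f\in C_c^\infty(C)^{\WT}$ we have $|\cF'f(\l)|\lesssim e^{q_C(\Re\l)}$, and $p_L^N\cF'f=\cF'(L'^Nf)$ is bounded on $i\fa^*$. So $\cF'f$ is the Fourier transform of a smooth function supported in $C$.

Conversely, let $u=\widehat v\in\PW(C)^{\WT}$, and let $f$ be the suitably normalized integral $\int_{i\fa^*}u\varphi'_{-\l}|c_\Theta|^{-2}d\l$. It is smooth by Theorem \ref{thm:HO}(b). Suppose first that $C=\conv(\WT X)\times B$, with $X\in\fa_1$ and $B$ a ball in $\fa_2$. Apply Theorem \ref{thm:HO}(c) on $\fa_1$ and the Euclidean theorem on $\fa_2$, integrating over one factor at a time. This gives $\supp f\subset C$ and $\cF'f=u$. In general, $C$ is covered by the interiors of finitely many such products lying in its $\e$-neighborhood. Split $v$ by a $\WT$-invariant partition of unity and let $\e\to0$.
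\end{proof}

Finally, $\overline{\fa_\Theta}=\WT\overline{\fa^+}$. Let $\fa_\Theta^*$ be the cone of those $\mu\in\fa^*$ that are nonnegative on $\fa_\Theta$. If a set $K\subset\fa_\Theta$ has distance at least $\e$ from the boundary of $\fa_\Theta$, then
\begin{equation}\label{eq:cone}
\mu(X)\ge\e|\mu|\qquad(X\in K,\ \mu\in\fa_\Theta^*).
\end{equation}

\section{Singularities of the Harish-Chandra series}

Define $\xi\in\fa^+$ by $2\a(\xi)=1$ for $\a\in\Pi$. Consider the finitely many nonconstant affine functions
\[
\ell(\l)=(w\l-w'\l)(\xi)\quad(w\ne w'\in W),\qquad
\ell(\l)=\l_\a+t\quad\big(\a\in\Sigma,\ t\in\{0,\tfrac14m_{\a/2},\tfrac14m_{\a/2}+\tfrac12m_\a\}\big).
\]
Let $\cZ$ be the union of the hyperplanes on which some $\ell$ is an integer. For $0<\delta<1$ let $\Omega_\delta$ be the set where $\dist(\ell(\l),\Z)>\delta$ for all $\ell$. Both sets are stable under $W$, under $-1$ and under translation by $Q$. By Stirling's formula and the reflection formula, $c^{\pm1}$ and $c_\Theta^{\pm1}$ are polynomially bounded on $\Omega_\delta$.

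\begin{Thm}\label{thm:est}
For each $\delta$ there is $M$ such that
\[
|\gamma_\mu(\l)|+|\gamma'_\mu(\l)|\le M(1+|\l|)^M(1+|\mu|)^M\qquad(\l\in\Omega_\delta,\ \mu\in\Lambda).
\]
\end{Thm}

The proof is in Appendix \ref{app}.

Let $F$ be holomorphic off $\cZ$, and let $\cH$ be one of the hyperplanes of $\cZ$. At a point of $\cH$ lying on no other such hyperplane, the Laurent coefficients of $F$ transversal to $\cH$ are Cauchy integrals over circles that avoid $\cZ$. They may therefore be computed termwise in sums and integrals that converge locally uniformly off $\cZ$. We say that $F$ is \emph{regular along $\cH$} if the coefficients of negative index vanish. If this holds for all $\cH$ meeting an open set, then $F$ is holomorphic on that set, since singularities of codimension two are removable. For a simple pole, $\Res_{\a,t}F$ denotes the restriction of $(\l_\a-t)F$ to $\cH_{\a,t}$.

Let $\cE(C)$ be the space of $\WT$-invariant holomorphic functions $h$ on $\acs\setminus\cZ$ such that $(1+|\l|)^Ne^{-q_C(\Re\l)}h(\l)$ is bounded on $\Omega_\delta$ for all $N$ and $\delta$.

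\begin{Lemma}\label{lem:max}
\begin{enumerate}
\item[(a)] For each $\sigma>0$ there is $\delta$ such that $|F(\l)|\le\sup_{B\cap\Omega_\delta}|F|$ whenever $F$ is holomorphic near the closed ball $B$ with center $\l$ and radius $\sigma$.
\item[(b)] The entire elements of $\cE(C)$ form $\PW(C)^{\WT}$. A $\WT$-invariant function satisfies Condition 1 if and only if it lies in $\cE(C)$ and has only the poles allowed there.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Fix a unit vector $\eta$ along which no $\ell$ is constant. The number of $z$ with $|z|\le2\sigma$ and $\l+z\eta\in\cZ$ is bounded independently of $\l$. So some circle $|z|=r\in[\sigma/2,\sigma]$ stays at a distance from these points that is bounded below independently of $\l$. For small $\delta$ its image lies in $\Omega_\delta$. Apply the maximum principle.

(b) The first claim follows from (a). Condition 1 implies $h\in\cE(C)$ because $\omega$ is bounded below on $\Omega_\delta$. Conversely, given $\l$, let $e$ be the product of the linear factors defining those allowed hyperplanes that meet the ball of radius $2$ about $\l$. Uniformly in $\l$, the function $e$ is bounded on this ball and $|e(\l)|\gtrsim\omega(\l)$. Apply (a) to $eh$ with $\sigma=1$.
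\end{proof}

The next residue formula is known; see for instance \cite[\S3.3]{IS}. We derive it in the form needed.

\begin{Lemma}\label{lem:res}
Let $\Xi_\l=c(\l)\psi_\l$. For $\a\in\Sigma_0^+$ and $n\in\Z$, the sum $\Xi_\l+\Xi_{r_\a\l}$ is regular along $\cH_{\a,n}$. For $n\ge1$ put $\kappa_{\a,n}=-\Res_{\a,n}\big(c(r_\a\l)/c(\l)\big)$. Then, on $\cH_{\a,n}$,
\begin{equation}\label{eq:res}
\Res_{\a,n}\gamma_\mu(\l)=\kappa_{\a,n}(\l)\,\gamma_{\mu-2n\a}(r_\a\l),\qquad \kappa_{\a,n}(-r_\a\l)=\kappa_{\a,n}(\l).
\end{equation}
In particular $\psi_\l$ has no pole along $\cH_{\a,n}$ unless $n\in N_\a$.
\end{Lemma}

\begin{proof}
Each $\Xi_{w\l}$ has at most a simple pole along $\cH_{\a,n}$, and its residue is an exponential series with exponents in $w\l-\Lambda$. These residues sum to zero, because $\varphi_\l$ is entire. At a very generic $\l\in\cH_{\a,n}$ we have $w\l-\l\in Q$ only if $w$ fixes $\a^\perp$ pointwise, that is, only if $w\in\{1,r_\a\}$. So those two residues cancel each other.

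For $n\ge1$, divide by $c(\l)$ and use $r_\a\l=\l-2n\a$ to get the first formula. Since $c(\l)c(-\l)$ is $W$-invariant, $c(r_\a\l)/c(\l)$ is unchanged by $\l\mapsto-r_\a\l$. This map preserves $\l_\a$, which gives the second formula.
\end{proof}

\section{Difference operators}

Call the hyperplanes $\cH_{\a,t}$ with $\a\in\rt$ and $t\in\mathbb C$ the \emph{$\Theta$-hyperplanes}. Let $\cO$ be the ring of $\WT$-invariant meromorphic functions having no pole along any of them. Write $\tau_\mu h(\l)=h(\l-\mu)$. Let $\cD$ be the algebra of finite sums $D=\sum_{\mu\in Q}d_\mu\tau_\mu$ with rational coefficients such that
\begin{equation}\label{eq:D}
d_{w\mu}(w\l)=d_\mu(\l)\quad(w\in\WT),\qquad D\cO\subset\cO .
\end{equation}
These operators act in the variable $\l$ on
\[
\Psi_\l=c_\Theta(\l)\psi_\l,\qquad\Psi'_\l=c_\Theta(\l)\psi'_\l .
\]

The first lemma is a version of the difference equations of Cherednik \cite{Ch}; see also \cite{DE}. We include a proof, because we need nonreduced systems and the second property in \eqref{eq:D}.

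\begin{Lemma}\label{lem:pieri}
Let $\chi$ be a $\WT$-invariant finite linear combination of the $e^\nu$, $\nu\in Q$. Then $\chi\Psi'=M_\chi\Psi'$ for some $M_\chi\in\cD$.
\end{Lemma}

\begin{proof}
Take $\l$ very generic. By triangularity there is a unique formal expansion $\chi\Psi'_\l=\sum_{\mu}d_\mu(\l)\Psi'_{\l-\mu}$. The $d_\mu$ are rational, since $c_\Theta(\l)/c_\Theta(\l-\mu)$ is rational.

\emph{Finiteness.} The space $U=\{T'(p)\varphi'_\l: p\text{ a polynomial}\}$ is finite dimensional and $\WT$-stable. We have
\[
T'_H(e^\nu\phi)=e^\nu\big(T'_H+\nu(H)\big)\phi+\sum_{\a\in\Sigma^+\cap\rt}m_\a\a(H)\frac{e^\nu-e^{r_\a\nu}}{1-e^{-2\a}}\,r_\a\phi .
\]
Each fraction is a combination of $e^{\nu'}$ with $\nu'\in Q$ and $|\nu'|\le|\nu|$. So $\sum_{|\nu|\le R}e^\nu U$ is stable under all $T'_H$. Hence $P(L')(\chi\varphi'_\l)=0$ for some polynomial $P\ne0$. The classes $w\l+Q$ are distinct, so $P(L')(\chi\Phi'_\l)=0$. This says that $P(p_L(\l-\mu))\,d_\mu(\l)=0$ for all $\mu$. The numbers $p_L(\l-\mu)$ are distinct, so only finitely many $d_\mu$ are nonzero.

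\emph{Symmetry.} On $\fa^+$ we now have a finite sum
\[
\chi\varphi'_\l=\sum_\mu\phi_\mu,\qquad
\phi_\mu=\sum_{w\in\WT}d_{w\mu}(w\l)\,c_\Theta(w(\l-\mu))\,\Phi'_{w(\l-\mu)} .
\]
The $\phi_\mu$ are eigenfunctions of $L'$ with distinct eigenvalues. Each is thus obtained from $\chi\varphi'_\l$ by applying a polynomial in $L'$, so it extends to a $\WT$-invariant analytic function on $\fa$. It solves the system \eqref{eq:hyp} of $\rt$ with parameter $\l-\mu$, hence is a multiple of $\varphi'_{\l-\mu}$. Comparing coefficients gives $d_{w\mu}(w\l)=d_\mu(\l)$. In particular $\chi\varphi'_\l=\sum_\mu d_\mu(\l)\varphi'_{\l-\mu}$.

\emph{Regularity.} Apply $T'(p)$ to the last identity, with $p$ a $\WT$-invariant polynomial, and evaluate at $X=0$. This shows that $M_\chi p$ is entire. Now let $h\in\cO$, and let $\l_0$ be a very generic point of a $\Theta$-hyperplane $\cH$. Then $h$ is holomorphic on the finite set $S=\bigcup_{d_\mu\ne0}\WT(\l_0-\mu)$. By interpolation and averaging, there is a $\WT$-invariant polynomial $p$ such that $h-p$ vanishes on $S$ to an order exceeding that of the poles of the $d_\mu$. So $M_\chi(h-p)$ is bounded near $\l_0$ on a line transversal to $\cH$. Thus $M_\chi h$ has no pole along $\cH$.
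\end{proof}

Define $X^0\in\fa$ by $2\a(X^0)=0$ for $\a\in\Theta$ and $2\a(X^0)=1$ for $\a\in\Pi\setminus\Theta$. Let $\cD_j$ consist of the elements of $\cD$ that involve only $\mu\in\Lambda$ with $\mu(X^0)=j$.

\begin{Prop}\label{prop:AB}
There are mutually inverse formal series
\[
\sA=\sum_{j\ge0}\sA_j=\sum_\mu a_\mu\tau_\mu,\qquad \sB=\sum_{j\ge0}\sB_j=\sum_\mu b_\mu\tau_\mu,\qquad \sA_j,\sB_j\in\cD_j,
\]
with $\Psi=\sA\Psi'$. Their coefficients vanish unless $\mu\in\Lambda\cap\fa_\Theta^*$, and
\begin{equation}\label{eq:coef}
b_\mu(\l)=\frac{c_\Theta(\l)}{c_\Theta(\l-\mu)}B_\mu(\l),\qquad
a_\mu(\l)=\frac{c_\Theta(\l)}{c_\Theta(\l-\mu)}B_\mu(\mu-\l),
\end{equation}
where $B_\mu(\l)=\sum_{\nu\in\Lambda}\gamma'_\nu(\l)\gamma_{\mu-\nu}(\mu-\l)$ is a finite sum.
\end{Prop}

\begin{proof}
For $D\in\cD_j$ put $\partial D=Dp_L-p_LD\in\cD_j$. This multiplies the coefficient $d_\mu$ by $e_\mu(\l)=\inner\mu{\mu-2\l}$. We claim that $\partial$ maps $\cD_j$ onto itself if $j\ge1$. Given $D$, write $\prod_{d_\mu\ne0}(t-e_\mu)=\sum_is_it^i$. The $s_i$ are $\WT$-invariant polynomials in $\l$, and $\sum_is_i\partial^iD=0$. No $\mu$ occurring here lies in the span of $\Theta$, so $1/s_0\in\cO$. Therefore $-s_0^{-1}\sum_{i\ge1}s_i\partial^{i-1}D$ is a preimage of $D$ in $\cD_j$.

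Expand $V-V'=\sum_{i\ge1}\chi_i$, where $\chi_i$ collects the terms $e^{-\nu}$ with $\nu(X^0)=i$. Each $\chi_i$ is a finite $\WT$-invariant sum, and $M_i:=M_{\chi_i}$ lies in $\cD_i$. Put $\sA_0=1$, and choose $\sA_j\in\cD_j$ recursively with
\[
\partial\sA_j=\sum_{i=1}^j\sA_{j-i}M_i .
\]
Operators in $X$ commute with operators in $\l$. Hence, by \eqref{eq:schr},
\[
(L_\fa-V)\sA\Psi'=\sA\Big(p_L-\sum_{i\ge1}M_i\Big)\Psi'=p_L\,\sA\Psi' .
\]
The series $\sA\Psi'$ has exponents in $\l-\Lambda$ and leading coefficient $c_\Theta(\l)$. So it equals $\Psi$, by the uniqueness in Theorem \ref{thm:HO}(a). Let $\sB$ be the inverse of $\sA$, given by the geometric series in $1-\sA$.

If $a_\mu\neq0$ or $b_\mu\ne0$, then $\WT\mu\subset\Lambda$ by \eqref{eq:D}. So $\mu$ is nonnegative on $\WT\overline{\fa^+}$, that is, $\mu\in\fa_\Theta^*$.

Let $\CT$ be the constant term of a formal exponential series. The operator $L_\fa-V$ is symmetric for the pairing $\CT(xy)$. For very generic $\l$ this gives
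\[
\CT(\psi_{\l-\nu}\psi_{\mu-\l})=\delta_{\mu\nu},
\]
because the two eigenvalues differ when $\mu\ne\nu$. (Compare the orthogonality relations in \cite{CE}.) The same holds for $\psi'$. Pairing $\Psi'=\sB\Psi$ with $\psi_{\mu-\l}$, and $\Psi=\sA\Psi'$ with $\psi'_{\mu-\l}$, yields \eqref{eq:coef}.
\end{proof}

\begin{Cor}\label{cor:AB}
For each $\delta$ there is $M$ such that, on $\Omega_\delta$,
\begin{equation}\label{eq:abest}
|a_\mu(\l)|+|b_\mu(\l)|\le M(1+|\l|)^M(1+|\mu|)^M .
\end{equation}
If $C\subset\fa_\Theta$ is compact, convex and $\WT$-invariant, then $\sA$ and $\sB$ define mutually inverse bijections of $\cE(C)$. The series converge absolutely and locally uniformly off $\cZ$.
\end{Cor}

\begin{proof}
The bound follows from \eqref{eq:coef} and Theorem \ref{thm:est}. For $h\in\cE(C)$, $\l\in\Omega_\delta$ and $\mu\in\Lambda\cap\fa_\Theta^*$, inequality \eqref{eq:cone} gives, for every $N$,
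\[
|h(\l-\mu)|\lesssim(1+|\l|)^{-N}e^{q_C(\Re\l)}\,(1+|\mu|)^Ne^{-\e|\mu|}.
\]
Thus $\sA h,\sB h\in\cE(C)$. The double series for $\sA\sB h$ and $\sB\sA h$ converge absolutely and can be rearranged.
\end{proof}

\section{The image of a test function}

From now on $C\subset\fa_\Theta$ is compact, convex and $\WT$-invariant. The function $J=(\Delta/\Delta')^{1/2}$ is smooth, positive and $\WT$-invariant on $\fa_\Theta$.

\begin{Prop}\label{prop:into}
For $f\in C_c^\infty(C)^{\WT}$ we have
\begin{equation}\label{eq:factor}
\cL_\Theta f=\sA\,\cF'(Jf),
\end{equation}
and $\cL_\Theta f\in\PW_\Theta(m;C)$.
\end{Prop}

\begin{proof}
For $\l\notin\cZ$ and $X\in\fa^+$, the formal identity $\Psi=\sA\Psi'$ converges absolutely as a double series, by Theorem \ref{thm:est} and \eqref{eq:abest}. Sum it over the $\WT$-orbit of $\l$ and use \eqref{eq:D}:
\[
\Delta^{1/2}(X)E_\Theta(\l,X)=\sum_\mu a_\mu(\l)\,\Delta'^{1/2}(X)\,\varphi'_{\l-\mu}(X).
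\]
For $X\in C$, Theorem \ref{thm:HO}(b) and \eqref{eq:cone} give $|\varphi'_{\l-\mu}(X)|\lesssim e^{q_C(\Re\l)-\e|\mu|}$. So the series converges uniformly for $X\in C\cap\fa^+$, locally uniformly in $\l\notin\cZ$. Termwise integration gives \eqref{eq:factor}. By Proposition \ref{prop:levi} and Corollary \ref{cor:AB}, $\cL_\Theta f\in\cE(C)$.

The same uniformity lets us compute Laurent coefficients under the integral sign. By Lemma \ref{lem:max}(b), it remains to check the assertions about poles in Definition \ref{def:pw} for the kernel $E_\Theta(\cdot,X)$, with $X\in\fa^+$. We have
\[
c^\Theta(\l)\,\Delta^{1/2}E_\Theta(\l,\cdot)=\sum_{w\in\WT}\Xi_{w\l},
\]
and by Lemma \ref{lem:res} each sum $\Xi_{w\l}+\Xi_{wr_\a\l}$ is regular along $\cH_{\a,n}$ for $\a\in\Sigma_0^+$, $n\in\Z$. For $\a\in\rt$ this shows that $E_\Theta$ has no pole along a $\Theta$-hyperplane. For $\a\in R_\Theta$ it gives Condition 2. The remaining poles of $E_\Theta$ come from the $\Phi_{w\l}$. Since $\WT$ permutes $R_\Theta$, they are of the kind allowed in Condition 1.
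\end{proof}

\section{Proof of the Paley--Wiener theorem}

Let $h$ be $\WT$-invariant and satisfy Condition 1. Put $k=h/c_\Theta$. For $\a\in R_\Theta$ and $n\ge1$ define on $\cH_{\a,n}$
\[
Y_{\a,n}(\l)=\Res_{\a,n}k(\l)-\kappa_{\a,n}(\l)\,k(r_\a\l).
\]
This vanishes if $n\notin N_\a$. Since $c^\Theta h=ck$, the residue of the sum in Condition 2 is $c\,Y_{\a,n}$. So Condition 2 says that all $Y_{\a,n}$ vanish.

\begin{Lemma}\label{lem:key}
The function $\sB h$ is regular along every hyperplane of $\cZ$ other than the $\cH_{\a,t}$ with $\a\in R_\Theta$, $t\in\Z$. Along these it has at most a simple pole, and
\begin{equation}\label{eq:key}
\Res_{\a,t}\sB h(\l)=c_\Theta(\l)\sum_{\mu\in Q,\ \mu_\a<t}B_\mu(\l)\,Y_{\a,t-\mu_\a}(\l-\mu).
\end{equation}
\end{Lemma}

\begin{proof}
We have $h\in\cO$, hence $\sB_jh\in\cO$ for all $j$. So $\sB h=\sum_j\sB_jh$ is regular along the $\Theta$-hyperplanes. For the other hyperplanes use
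\[
\sB h(\l)=c_\Theta(\l)\sum_{\mu\in Q}B_\mu(\l)\,k(\l-\mu).
\]
There $c_\Theta^{\pm1}$ and the $\gamma'_\nu$ are regular, and the terms can have poles only along the $\cH_{\a,t}$ of the statement.

Fix $\l$ on such a hyperplane and on no other hyperplane of $\cZ$. For $\mu\in Q$ put $n=t-\mu_\a$ and $\mu^*=\mu+2n\a$. Then $\l-\mu^*=r_\a(\l-\mu)$, and $\mu\mapsto\mu^*$ is an involution of $Q$ that changes the sign of $n$. Terms with $n=0$ are regular.

Let $n>0$. Then $B_\mu(\l)$ and $k(\l-\mu^*)$ are regular. The term indexed by $\mu$ has residue
\[
B_\mu(\l)\big[Y_{\a,n}(\l-\mu)+\kappa_{\a,n}(\l-\mu)\,k(\l-\mu^*)\big].
\]
In $B_{\mu^*}(\l)$ the coefficients $\gamma$ are evaluated at $\mu^*-\l=-r_\a(\l-\mu)\in\cH_{\a,n}$, whose reflection is $\mu-\l$. The minus sign in front of $\l$ reverses the sign of the residue. So \eqref{eq:res} gives
\[
\Res_{\a,t}B_{\mu^*}(\l)=-\kappa_{\a,n}(\mu^*-\l)\sum_\nu\gamma'_\nu(\l)\gamma_{\mu-\nu}(\mu-\l)=-\kappa_{\a,n}(\l-\mu)\,B_\mu(\l).
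\]
The terms indexed by $\mu$ and $\mu^*$ therefore have total residue $B_\mu(\l)Y_{\a,n}(\l-\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pw}]
By Proposition \ref{prop:into}, $\cL_\Theta$ maps into $\PW_\Theta(m;C)$. It is injective because $\cF'(Jf)=\sB\cL_\Theta f$. Let $h\in\PW_\Theta(m;C)$. Then $\sB h\in\cE(C)$ by Corollary \ref{cor:AB}, and $\sB h$ is entire by Lemma \ref{lem:key}. So $\sB h\in\PW(C)^{\WT}$ by Lemma \ref{lem:max}. Proposition \ref{prop:levi} provides $f\in C_c^\infty(C)^{\WT}$ with $\cF'(Jf)=\sB h$. Then $\cL_\Theta f=\sA\sB h=h$.
\end{proof}

\begin{Rem}
The proof gives the inversion formula $f=J^{-1}\cF'^{-1}\sB\cL_\Theta f$. For $\Theta=\emptyset$ it reads
\[
\widehat{\Delta^{1/2}f}(\l)=\sum_{\mu\in\Lambda}\gamma_\mu(\mu-\l)\,\cL_\emptyset f(\l-\mu).
\]
\end{Rem}

\section{Condition B}

\begin{Rem}\label{rem:AB}
For reduced $\Sigma$ and even $m$, Condition A of \cite{OP} requires either that $m_\a\le2$ on $R_\Theta$, or that $\Pi\setminus\Theta=\{\beta_0\}$ and $\inner{\beta_0}\a\ge0$ for all $\a\in R_\Theta$. It implies Condition B. In the first case no root of $R_\Theta$ is singular. In the second, the $\Theta$-dominant $\WT$-conjugate of any $\a\in R_\Theta$ is dominant, so $\inner\a\beta\ge0$ for all $\beta\in R_\Theta$.

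The converse fails. Take $\Sigma=B_l$, with $m=4$ on short roots and $m=2$ on long roots, and $\Pi\setminus\Theta=\{e_j-e_{j+1}\}$ with $1<j<l$. The singular roots of $R_\Theta$ are $e_1,\dots,e_j$, so Condition B holds, but $\inner{e_j-e_{j+1}}{e_1+e_{j+1}}<0$.

For a non-compactly causal space, the sum of two roots of $R_\Theta$ is never a root, so Condition B holds whatever the multiplicities are.
\end{Rem}

\begin{proof}[Proof of Theorem \ref{thm:av}(a)]
Every $f\in C_c^\infty(\fa_\Theta)^{\WT}$ extends to some $\tilde f\in C_c^\infty(\fa)^W$, and $\Av\cL_\Theta f=\cL_\Pi\tilde f$ is entire. So $\PW_\Theta(m;C)\subset\PW^{\rm av}_\Theta(m;C)$ by Theorem \ref{thm:pw}. Conversely, let $h\in\PW_\Theta^{\rm av}(m;C)$ and $u=\sB h\in\cE(C)$. It suffices to show that $u$ is entire, since the proof of Theorem \ref{thm:pw} then puts $h$ in the image.

\emph{Step 1: $u$ is holomorphic on a tube.} Let $\mathcal U$ be the set of $\eta\in\fa^*$ with $\eta_\a\le\frac12$ for all singular $\a\in R_\Theta$. By Condition B, the vector dual to such an $\a$ lies in $\overline{\fa_\Theta}$. Hence $\mu_\a\ge0$ for all $\mu\in\fa_\Theta^*$, and the right side of \eqref{eq:key} vanishes for $t\le0$. For nonsingular $\a$ it vanishes for all $t$. Thus $u$ is holomorphic where $\Re\l_\a<1$ for all singular $\a\in R_\Theta$. By Lemma \ref{lem:max}(a) with small radius,
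\[
|u(\l)|\lesssim(1+|\l|)^{-N}e^{q_C(\Re\l)}\qquad(\Re\l\in\mathcal U,\ N\in\N).
\]
The set $\mathcal U$ contains $-\fa_\Theta^*+\{|\eta|\le2\sigma\}$ for some $\sigma>0$.

Let $v$ be the Schwartz function with $\widehat v=u$ on $i\fa^*$. Shifting the contour in the Fourier inversion formula gives $|\partial^Iv(X)|\le C_Ie^{q_C(\eta)-\eta(X)}$ for all $\eta\in\mathcal U$. Taking $|\eta|=2\sigma$ shows that $|\partial^Iv(X)|\lesssim e^{-2\sigma|X|}$. Taking $\eta=-s\beta$ with $\beta\in R_\Theta$ and $s\to\infty$ shows that, for some $r>0$,
\[
\supp v\subset K:=\{X:\beta(X)\ge r\text{ for all }\beta\in R_\Theta\}.
\]

\emph{Step 2: approximation.} Let $\zeta$ be a radial test function equal to $1$ near $0$. Put $v_j(X)=\zeta(X/j)v(X)$ and $u_j=\widehat{v_j}$. By Proposition \ref{prop:levi}, $u_j=\cF'(Jf_j)$ with $f_j\in C_c^\infty(\fa_\Theta)^{\WT}$ supported in $K$. By \eqref{eq:factor}, $h_j:=\cL_\Theta f_j=\sA u_j$. Integration by parts and \eqref{eq:cone} give, for $|\Re\l|\le\sigma$ and $\mu\in\fa_\Theta^*$,
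\[
|(u-u_j)(\l-\mu)|\le\e_{j,N}(1+|\l-\mu|)^{-N}e^{-\e|\mu|},\qquad \lim_{j\to\infty}\e_{j,N}=0 .
\]
By \eqref{eq:abest}, the functions $(1+|\l|)^N(h-h_j)=(1+|\l|)^N\sA(u-u_j)$ tend to $0$ uniformly on $\Omega_\delta\cap\{|\Re\l|\le\sigma\}$. As $h-h_j$ is holomorphic for $|\Re\l|\le2\sigma$, Lemma \ref{lem:max}(a) gives the same on $i\fa^*$. Since $|c|$ is $W$-invariant on $i\fa^*$, we obtain
\begin{equation}\label{eq:L2}
\big\|\Av(h-h_j)/c\big\|_{L^2(i\fa^*)}\lesssim\big\|(h-h_j)/c_\Theta\big\|_{L^2(i\fa^*)}\longrightarrow0 .
\end{equation}

\emph{Step 3: compact support.} By Condition $2'$ and Lemma \ref{lem:max}(a), $\Av h\in\PW(\conv WC)^W$. So $\Av h=\cL_\Pi\phi$ with $\phi\in C_c^\infty(\fa)^W$. By \eqref{eq:L2} and the Plancherel formula, $f_j\to\phi$ in $L^2(\fa^+,\Delta\,dX)$. Hence $f=\phi|_{\fa_\Theta}$ is supported in $K\cap\supp\phi$, a compact subset of $\fa_\Theta$. Moreover $Jf_j\to Jf$ in $L^2(\Delta'dX)$, so $u_j\to\cF'(Jf)$ in $L^2(i\fa^*,|c_\Theta|^{-2}d\l)$. But $u_j\to u$ pointwise on $i\fa^*$. Thus $u=\cF'(Jf)$, which is entire.
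\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:av}(b)]
There is $\a\in R_\Theta$ with $m_\a\ge4$ whose dual vector $A_\a$ is not in $\overline{\fa_\Theta}$. Fix $X_1\in\fa^+$. For all large $t$, the point $X_1+tA_\a$ lies in one and the same open chamber $w^{-1}\fa^+$. Letting $t\to\infty$ shows that $w\a$ is dominant. Hence $w\a-\a\in\N_0\Pi$, so $w\a\in R_\Theta$. Also $w\a\notin\WT\a$, because $A_{w\a}\in\overline{\fa_\Theta}$.

Fix such a $t$. Choose a nonzero test function $v\ge0$ supported so close to $X_1$ that the sets $S_1=\supp v$ and $S_2=w(\supp v+tA_\a)$ lie in $\fa^+$. Let $C=\conv\WT(S_1\cup S_2)\subset\fa_\Theta$, and put
\[
k_1(\l)=\frac{\widehat v(\l)}{\l_\a-1},\qquad k_2(\l)=e^{t\inner\a\a(\l_\a-1)}k_1(\l),\qquad
g(\l)=\sum_{s\in\WT}\big(k_1(s\l)-k_2(w^{-1}s\l)\big).
\]
Every summand is an element of $\PW(C)$ divided by some $\l_\beta-1$, where $\beta\in R_\Theta$ and $m_\beta=m_\a\ge4$. As $1/c^\Theta$ is a polynomial, $h=g/c^\Theta$ satisfies Condition 1. The difference $k_1-k_2$ is entire, hence so is
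\[
\Av h(\l)=\sum_{x\in W}(k_1-k_2)(x\l).
\]
Thus $h\in\PW^{\rm av}_\Theta(m;C)$.

However, the summands involving $k_2$ have no pole along $\cH_{\a,1}$, because $w\a\notin\WT\a$. Therefore
\[
\Res_{\a,1}g(\l)=\sum_{s\in\WT,\ s\a=\a}\widehat v(s\l),
\]
which is positive at real points. On the other hand, $g(r_\a\l)$ has no pole along $\cH_{\a,1}$. So Condition 2 fails, and $h$ is not in the image by Proposition \ref{prop:into}.
\end{proof}

\appendix
\section{Uniform estimates for the Harish-Chandra coefficients}\label{app}

The estimates in \cite{P1} and \cite[Appendix A]{OP} follow Gangolli's method and restrict $\Re\l$ to a translate of the negative chamber. To reach all directions we replace the second order equation by the first order Knizhnik--Zamolodchikov system of Cherednik and Matsuo; see \cite[\S3]{Op}.

\begin{proof}[Proof of Theorem \ref{thm:est}]
The series $\prod_{\a\in\Sigma^+}(1-e^{-2\a})^{m_\a/2}$ has absolutely summable coefficients, so it suffices to bound $\Gamma_\mu$. The bound for $\gamma'_\mu$ is the same statement for $\rt$.

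For a function $\phi$ on the regular set of $\fa$, let $\vec\phi$ be the vector of restrictions $\phi_w=(w\phi)|_{\fa^+}$, $w\in W$. Then
\begin{equation}\label{eq:KZ}
(T_H\phi)_w=\partial_{wH}\phi_w-\rho(H)\phi_w+\sum_{\a\in\Sigma^+}m_\a\a(H)\frac{\phi_w-\phi_{wr_\a}}{1-e^{-2w\a}} .
\end{equation}
On $\fa^+$, the factor $(1-e^{-2\beta})^{-1}$ equals $\sum_{j\ge0}e^{-2j\beta}$ if $\beta>0$, and $-\sum_{j\ge1}e^{2j\beta}$ if $\beta<0$. So $T_H$ preserves the class of functions with an expansion
\begin{equation}\label{eq:exp}
\vec\phi=\sum_{\mu\in\Lambda}x_\mu e^{\l-\rho-\mu},
\end{equation}
and acts on $x_0$ by a matrix of norm $O(1+|\l|)$.

Let $\l\in\Omega_\delta$, and extend $\Phi_\l$ invariantly. For $\eta\in W\l$ put
\[
\phi^\eta=\prod_{\eta'\in W\l\setminus\{\eta\}}\frac{T_\xi-\eta'(\xi)}{\eta(\xi)-\eta'(\xi)}\;\Phi_\l .
\]
By Lagrange interpolation, $\Phi_\l=\sum_\eta\phi^\eta$. Since $\l$ is regular, the polynomials $p-p(\l)$ with $p$ invariant generate the ideal of $W\l$. So \eqref{eq:hyp} gives $T_H\phi^\eta=\eta(H)\phi^\eta$ for all $H$. Each $\phi^\eta$ has an expansion \eqref{eq:exp} with $\|x_0\|\lesssim(1+|\l|)^{|W|}$. It remains to bound its coefficients $x_\mu$.

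Take $H=w^{-1}\xi$ in \eqref{eq:KZ}, and use $\rho+w\rho=\sum_{\a>0,\,w\a>0}m_\a w\a$. Comparing coefficients gives, for $n=\mu(\xi)\ge1$,
\begin{equation}\label{eq:rec}
\big(\operatorname{diag}(z_w-n)-U\big)x_\mu=\sum_{\nu\in\Lambda\setminus\{0\}}K_\nu x_{\mu-\nu},\qquad z_w=(\l-w\eta)(\xi).
\end{equation}
Here $(Ux)_w=\sum_{\a>0,\,w\a>0}m_\a\,(w\a)(\xi)\,x_{wr_\a}$. The matrix $U$ is strictly triangular with respect to length, since $wr_\a$ is longer than $w$ when $\a>0$ and $w\a>0$. The matrices $K_\nu$ are independent of $\l$, uniformly bounded, and zero unless $\nu\in2\N\Sigma^+$ is a multiple of a single root. So $\sum_{\nu(\xi)=j}\|K_\nu\|$ is bounded in $j$.

Each $z_w$ is either $0$ or at distance more than $\delta$ from $\Z$. By the finite Neumann series, the matrix on the left of \eqref{eq:rec} has an inverse of norm $\lesssim\sum_w|z_w-n|^{-1}$. Put $S_n=\sum_{\mu(\xi)\le n}\|x_\mu\|$. With a constant $K$ independent of $\l\in\Omega_\delta$ and $n$, we get
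\[
S_n\le\Big(1+K\sum_w|z_w-n|^{-1}\Big)S_{n-1}.
\]
Whatever the position of $z_w$, we have $\sum_{j=1}^n|z_w-j|^{-1}\le2/\delta+2+2\log n$. Hence $S_n\lesssim n^{2K|W|}\|x_0\|$, which proves the theorem.
\end{proof}

\end{document}
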